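\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\tk}{{\mathbf k}}
\newcommand{\tF}{{\mathbf F}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\Lg}{{\mathfrak g}}
\newcommand{\Lm}{{\mathfrak m}}
\newcommand{\Ln}{{\mathfrak n}}
\newcommand{\Lo}{{\mathfrak o}}
\newcommand{\Lsp}{{\mathfrak{sp}}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

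\begin{document}
\title[Gauss sums and the Springer correspondence]
{Gauss sums and the Springer correspondence for classical Lie algebras and their duals in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and uniform proof of Xue's description of the Springer correspondence for the Lie algebras of type $B$, $C$, $D$ and their duals in characteristic 2. Each pair of partitions determines a subspace of a space carrying two alternating forms. The radical of this subspace gives the nilpotent orbit, and the Arf invariant gives the local system. Compatibility with restriction then follows from an orthogonality relation for Gauss sums over $\tF_2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Lg$ be the Lie algebra of a classical group in characteristic 2. Following Lusztig's form \cite{Lu} of Springer's construction \cite{Sp}, Xue \cite{X1,X2} obtained a bijection between the irreducible representations of the Weyl group and the pairs consisting of a nilpotent orbit in $\Lg$ (or in $\Lg^*$) and an irreducible equivariant local system on it. She computed this bijection in \cite{X3} in terms of symbols like those of \cite{Lu,LS}; the answer for $\Lsp(2n)$ goes back to Spaltenstein \cite{Spa}. Her proof restricts to a Weyl group of smaller rank, as in \cite{Sh,Lu,LS}. Most of the work lies in describing, type by type, the varieties of lines that occur in the restriction formula and the action of two component groups on their irreducible components.

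We prove the same result, for all types at once, without determining these components or actions. We view a nilpotent element as a pair of alternating forms together with a quadratic form $q$, and we let $q$ vary while the pair stays fixed. A pair of partitions defines a subspace $U$. Its orbit is that of a general $q$ vanishing on the radical $U^0$ of $U$, and its character is the Dickson invariant on $U/U^0$. One identity for Gauss sums shows that a term can occur in the restriction formula only if two such subspaces are nested and differ by at most one dimension. This says that the pairs of partitions differ by one box. We take from \cite{X1,X2} the construction and bijectivity of the correspondence, which are also the starting point of \cite{X3}. The classification of orbits is needed only at the end, to match notation.

Several ingredients have earlier sources. The description of $\Lsp(2n)$ in \ref{triples} is Kato's \cite{Ka}, and a map related to our description of $\Lo(2n+1)$ is used in \cite{AHS}. The subspaces $U$ underlie the parametrization of orbits in the enhanced and exotic nilpotent cones \cite{AH,Ka}. For the exotic cone and for $\Lsp(2n)$, where all local systems are trivial, restriction is studied in \cite{SS,NRS,Ki}; we use no results of these three papers. The switching of parts in Section \ref{comb} already occurs in the enumeration of rational orbits in \cite{X1,X2}. What appears to be new is the uniform construction of the local systems and the use of Gauss sums to compare them.

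\section{Recollections and outline}

\subsection{}
Let $\tk$ be an algebraically closed field of characteristic 2. Cohomology has coefficients in $\Ql$, $\ell\neq2$. We disregard purely inseparable morphisms, which affect neither dimensions nor $\ell$-adic sheaves. Let $G$ be $Sp(2n)$, $O(2n)$ or $O(2n+1)$, and let $\Lm$ be $\Lg$ or $\Lg^*$. Since $\Lo(2n)$ and $\Lo(2n)^*$ are isomorphic $G$-modules, they will be treated as a single case.

\subsection{}\label{boxes}
The irreducible representations of the Weyl group $\bW_n$ of type $B_n$ are labelled by the pairs of partitions $\pi=(\mu,\nu)$ of total size $n$. The trivial one is $((n),\emptyset)$ and the sign is $(\emptyset,(1^n))$. The restriction of $\pi$ to $\bW_{n-1}$ is the sum of the members of the set $D(\pi)$ of pairs obtained by removing one box.

As Shoji observed, $D(\pi)$ determines $\pi$ if $n\geq3$. Indeed, if $|D(\pi)|\geq2$ then $\pi$ is the union of the members of $D(\pi)$. Otherwise $\pi$ is a single rectangle, and a diagram with at least two boxes can be completed to a rectangle by one box in at most one way. For $n=2$ the only coincidences are $D((2),\emptyset)=D((1^2),\emptyset)$ and $D(\emptyset,(2))=D(\emptyset,(1^2))$.

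\subsection{}\label{springer}
Let $\cB$ be the variety of flags $F_1\subset\dots\subset F_n$ of isotropic subspaces of the natural module (singular ones if $G$ is orthogonal), with $\dim F_i=i$. The stabilizer of $F\in\cB$ is a Borel subgroup $B$. Let $\Ln_F\subset\Lm$ be the Lie algebra of its unipotent radical if $\Lm=\Lg$, and the annihilator of $\operatorname{Lie}B$ if $\Lm=\Lg^*$. An element $x$ is nilpotent if $\cB_x=\{F\mid x\in\Ln_F\}$ is nonempty. Put
\[
A(x)=Z_G(x)/Z_G^0(x),\qquad d_x=\tfrac12(\dim Z_G(x)-n).
\]
Let $\mathfrak A$ be the set of conjugacy classes of pairs $(x,\phi)$ with $x$ nilpotent and $\phi$ an irreducible character of $A(x)$.

We recall the results of \cite{X1,X2} for a connected group; for $O(2n)$ they apply to $SO(2n)$ and one component of $\cB$. One passes to the adjoint group if $\Lm=\Lg$ and to the simply connected group if $\Lm=\Lg^*$. This changes neither the nilpotent orbits, nor $\cB_x$, nor $A(x)$. The Grothendieck map $\varphi:X\to\Lm$ is then proper and small, and over the dense set of regular semisimple elements it is a Galois covering whose group is the Weyl group. So $\varphi_*\Ql$ is an intersection cohomology complex, and the Weyl group acts on it and on its stalk $H^*(\cB_x)$. One has $\dim\cB_x\leq d_x$ and
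\begin{equation}\label{top}
H^{2d_x}(\cB_x)=\bigoplus_\phi\rho_{x,\phi}\otimes\phi,
\end{equation}
where $(x,\phi)\mapsto\rho_{x,\phi}$ is a bijection from $\mathfrak A$ onto the set of irreducible representations of the Weyl group. In particular there are finitely many nilpotent orbits, and $\dim\cB_x=d_x$.

\subsection{}\label{disconn}
These statements also hold for $G=O(2n)$, with the whole of $\cB$ and with the group $\bW_n$. Indeed, the covering now has group $\bW_n$, which contains the Weyl group $\bW_n'$ of $SO(2n)$ with index two. Let $K$ and $K^0$ be the restrictions of $\varphi_*\Ql$ to the nilpotent cone for $O(2n)$ and $SO(2n)$, shifted so as to be perverse. The bijection in \ref{springer} says that $\End(K^0)=\Ql[\bW_n']$ and that every simple equivariant perverse sheaf occurs in the semisimple object $K^0$. Now $K=K^0\oplus wK^0$, with $w\in\bW_n\setminus\bW_n'$, is induced from $K^0$. By Frobenius reciprocity,
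\[
\End_{O(2n)}(K)=\Hom_{SO(2n)}(K^0,K^0\oplus wK^0)=\Ql[\bW_n],
\]
and every simple $O(2n)$-equivariant perverse sheaf occurs in $K$. This gives \eqref{top} and the bijection. It also shows that $\rho_{x,\phi}|_{\bW_n'}$ is the sum of the representations attached to the $SO(2n)$-constituents of $(x,\phi)$. For $n=1$ the nilpotent cone is a point and $\bW_1$ interchanges the two points of $\cB$.

\subsection{}
Section \ref{restr} gives the one implication of the restriction formula that we need. Section \ref{forms} contains the linear algebra and Section \ref{gauss} the identity for Gauss sums. The correspondence is determined in Theorem \ref{main}. Sections \ref{comb}--\ref{others} rewrite it in the form given in \cite{X3}.

\section{Restriction formula}\label{restr}

The arguments of this section are standard; compare \cite{BM} and \cite[\S8]{Lu}.

\subsection{}\label{norm}
Let $P$ be a parabolic subgroup with Levi subgroup $L$, and factor $\varphi$ as $X\xrightarrow{\varphi'}X_P\xrightarrow{\varphi''}\Lm$, where $X_P$ is the partial Grothendieck variety, a vector bundle over $G/P$. Locally on $G/P$, the map $\varphi'$ is a smooth base change of the Grothendieck map of $L$. The latter is a smooth base change of the map in \ref{springer} for the adjoint quotient of $L$ (for the derived group of $L$ in the dual case). Hence $\varphi'_*\Ql$ is an intersection cohomology complex with an action of $\bW_L$, and its stalks at nilpotent points carry the Springer action for $L$. The induced action on $\varphi_*\Ql$ is the restriction of that of the Weyl group of $G$, because this is true over the regular semisimple elements.

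\begin{lem}
If $d_x=0$, then $\rho_{x,1}$ is trivial. The sign representation is attached to the zero orbit.
\end{lem}
\begin{proof}
Since $X_P$ is smooth, the $\bW_L$-invariant part of $\varphi'_*\Ql$ is the constant sheaf. For $P=G$ this gives the first claim. For $G$ connected and $L$ of semisimple rank one it gives $H^*(\cB)^{\bW_L}=H^*(G/P)$, so every simple reflection acts by $-1$ on the top cohomology of $\cB$. For $O(2n)$, induce from $\bW_n'$.
\end{proof}

\subsection{}\label{res}
Let $n\geq2$, and let $\cP_x$ be the image of $\cB_x$ under $\varrho:F\mapsto F_1$. The stabilizer of a line $\Sigma\in\cP_x$ has Levi quotient $GL_1\times G'$, where $G'$ is the group of the same kind as $G$ on $\Sigma^\perp/\Sigma$. The element $x$ induces a nilpotent element $x_\Sigma$ for $G'$, and $\varrho^{-1}(\Sigma)=\cB_{x_\Sigma}$. Given a pair $(x',\phi')$ for $G'$, put
\[
Y=\{\Sigma\in\cP_x\mid x_\Sigma\text{ is conjugate to }x'\},\qquad d=d_x-d_{x'}.
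\]
The character $\phi'$ defines a $Z_G(x)$-equivariant local system $\cL_{\phi'}$ on $Y$.

\begin{prop}
If $\rho_{x',\phi'}$ occurs in $\rho_{x,\phi}|_{\bW_{n-1}}$, then $\dim Y=d$ and $\phi$ occurs in $H_c^{2d}(Y,\cL_{\phi'})$.
\end{prop}
\begin{proof}
As $x'$ varies, the sets $Y$ partition $\cP_x$. By \ref{norm}, every simple $\bW_{n-1}\times A(x)$-constituent of $H^{2d_x}(\cB_x)$ occurs in some $H_c^a(Y,R^b\varrho_*\Ql)$ with $a+b=2d_x$. The fibres over $Y$ have dimension $d_{x'}$, so $\dim Y\leq d$. Therefore such a group vanishes unless $b=2d_{x'}$ and $a=2\dim Y=2d$. In that case it equals $\bigoplus_{\phi'}\rho_{x',\phi'}\otimes H_c^{2d}(Y,\cL_{\phi'})$ by \eqref{top}. The claim follows because $\rho_{x',\phi'}$ determines $(x',\phi')$.
\end{proof}

\section{Nilpotent elements and quadratic forms}\label{forms}

\subsection{}\label{triples}
Let $V$ be the natural module and $\beta$ its alternating form. If $G$ is orthogonal, let $\alpha$ be the quadratic form, and if $\dim V$ is odd let $e$ span the radical of $\beta$, with $\alpha(e)=1$. We attach to $x\in\Lm$ a triple $(M,\tau,q)$, where $\tau=(\beta,\beta_1)$ is a pair of alternating forms on a vector space $M$ and $q$ is a quadratic form on $M$.

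Four of the five cases are named by a parameter $r\in\{0,1,2,\infty\}$. In these, $\dim M=2n$, the form $\beta$ is nondegenerate, $\beta_1=\beta(T\cdot,\cdot)$, and the polar form of $q$ is
\[
\omega=\beta(T^r\cdot,\cdot)\qquad(T^\infty=0).
\]
\begin{enumerate}
\item[(0)] $\Lm=\Lo(2n)$. Take $M=V$, $T=x$ and $q=\alpha$.
\item[(1)] $\Lm=\Lsp(2n)^*$. Write $x=\tr(X\,\cdot)$, and take $M=V$ and $q(v)=\beta(v,Xv)$. This identifies $\Lm$ with the space of all quadratic forms \cite[2.1]{X2}, and $q$ determines $T$.
\item[(2)] $\Lm=\Lo(2n+1)$. Here $xe=0$. Take $M=V/\tk e$, let $T$ be induced by $x$, and put $q(v)=\alpha(xv)$. Adding $f(\cdot)e$ to $x$, for a linear form $f$ on $M$, adds $f^2$ to $q$. So each pair $(T,q)$ comes from exactly one $x$. Recall that $O(V)\to Sp(M)$ is bijective.
\item[($\infty$)] $\Lm=\Lsp(2n)$. Take $M=V$ and $q(v)=\beta(xv,v)$. Then $q=\beta(u,\cdot)^2$ for a unique $u\in M$, and we put $T=x+\beta(u,\cdot)u$.
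\item[(K)] $\Lm=\Lo(2n+1)^*$. Write $x=\tr(X\,\cdot)$, and take $M=V$, $q=\alpha$ and $\beta_1(v,w)=\beta(Xv,w)+\beta(v,Xw)$. This identifies $\Lm$ with the space of all alternating forms \cite[3.1]{X2}. In this case we set $\omega=\beta$ and $r=0$.
\end{enumerate}
In each case the $G$-orbits in $\Lm$ are the isomorphism classes of triples, and $Z_G(x)$ is the automorphism group of the triple. Every $q$ with polar form $\omega$ is allowed, subject only to $q(e)\neq0$ in case (K).

\subsection{}\label{flags}
In these terms $\cB_x$ is the variety of $\beta$-isotropic flags in $M$ satisfying
\begin{equation}\label{flag}
q(F_n)=0,\qquad\beta_1(F_i,F_{i-1}^\perp)=0\quad(1\leq i\leq n).
\end{equation}
Here $F_0=0$, and $\perp$ always refers to $\beta$. Outside case (K), the second condition means $TF_i\subset F_{i-1}$.

To check this in cases (0), (1) and (K), note that $\Ln_F$ is the sum of the positive weight spaces of a regular cocharacter adapted to $F$, and read off the weights of the forms. In the other two cases, $x\in\Ln_F$ means $xF_i\subset F_{i-1}$ for $i\leq n$. In case (2), an isotropic flag in $M$ lifts uniquely to a singular flag $\tilde F$ in $V$, and a vector of $\tilde F_{i-1}+\tk e$ lies in $\tilde F_{i-1}$ exactly when it is singular. In case ($\infty$), both descriptions force $q(F_n)=0$, that is $u\in F_n$, and then $x=T$ on $F_n$.

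Let $\Sigma\subset\ker\beta_1$ be a line not contained in $\ker\beta$. Then $\tau$ induces a pair $\tau_\Sigma$ on $\Sigma^\perp/\Sigma$, and $\omega(\Sigma,\Sigma^\perp)=0$. If $q(\Sigma)=0$, then $q$ descends as well. The resulting triple is that of $x_\Sigma$, as one sees from the definitions in \ref{triples}.

\subsection{}\label{normal}
For a partition $\lambda$, let $M(\lambda)=\bigoplus_iM_i$ be the orthogonal sum in which $M_i$ has basis $T^ka_i,T^kb_i$ $(0\leq k<\lambda_i)$, with $T^{\lambda_i}M_i=0$ and
\[
\beta(T^ha_i,T^kb_i)=\delta_{h+k,\lambda_i-1},\qquad
\beta(T^ha_i,T^ka_i)=\beta(T^hb_i,T^kb_i)=0.
\]
Put $\beta_1=\beta(T\cdot,\cdot)$. Let $V_{2m+1}$ have basis $v_0,\dots,v_m,u_0,\dots,u_{m-1}$, the only nonzero pairings being $\beta(v_i,u_i)=\beta_1(v_{i+1},u_i)=1$ and their transposes. Put $M(m;\lambda)=V_{2m+1}\oplus M(\lambda)$.

We take $M=M(m;\lambda)$ in case (K) and $M=M(\lambda)$ otherwise. Let $E$ be the span of $v_0,\dots,v_{m-1}$ in case (K), and $E=0$ otherwise. Let $Z=\Aut(M,\tau)$.

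\begin{lem}
$\mathrm{(i)}$ The pair $\tau$ determines $\lambda$, and also $m$ in case $\mathrm{(K)}$. The dimension of $Z$ is $\sum_i(4i-1)\lambda_i$, increased by $2|\lambda|+2m+1$ in case $\mathrm{(K)}$.

$\mathrm{(ii)}$ The $Z$-orbits $\bP$ of lines in $\ker\beta_1$ not contained in $\ker\beta$ are as follows. For each $j$ with $\lambda_j>\lambda_{j+1}$ there is the orbit of $\Sigma_j=\tk T^{\lambda_j-1}a_j$. It has dimension $2j$ in case $\mathrm{(K)}$ and $2j-1$ otherwise, and passing to $\tau_{\Sigma_j}$ lowers $\lambda_j$ by one. In case $\mathrm{(K)}$ with $m\geq1$ there is also the fixed line $\tk v_0$, for which $m$ is lowered by one.

$\mathrm{(iii)}$ Let $\lambda=\eta+\zeta$ with $\eta,\zeta$ partitions, and assume $\zeta_1\leq m$ in case $\mathrm{(K)}$. Then $E\oplus\bigoplus_iT^{\eta_i}M_i$ is $Z$-stable.
\end{lem}
\begin{proof}
First let $M=M(\lambda)$. The operator $T$ is self-adjoint, and $\beta(T^kv,v)=0$ for all $k$ and $v$. Suppose that a line $\tk T^{p-1}a\subset\ker T$ is not in $T^pM=(\ker T^p)^\perp$. Choose $b\in\ker T^p$ with $\beta(T^{p-1}a,b)\neq0$. After multiplying $b$ by an invertible polynomial in $T$, the vectors $a,b$ generate a copy of $M((p))$, which splits off orthogonally. Repeating this in the complement shows that $Z$ is transitive on the lines of $\ker T$ lying in $T^{p-1}M$ but not in $T^pM$. For $p=\lambda_j>\lambda_{j+1}$ these form an open subset of a projective space of dimension $2j-1$. In $\Sigma_j^\perp/\Sigma_j$ the $j$-th summand is generated by $a_j$ and $Tb_j$. This proves (ii).

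The group $Z$ acts simply transitively on the systems of generators $(a_i,b_i)$. The vector $a_1$ ranges over an open subset of $M$, and $b_1$ is subject to $\lambda_1$ independent affine conditions. Continuing in the complement gives $\dim Z=\sum_i(4\sum_{k\geq i}\lambda_k-\lambda_i)$, which proves (i). Since $\eta$ and $\zeta$ are both nonincreasing,
\begin{equation}\label{char}
\bigoplus_iT^{\eta_i}M_i=\sum_iT^{\eta_i}\ker T^{\lambda_i},
\end{equation}
and (iii) follows.

Now let $M=M(m;\lambda)$. The kernel of $\beta_1+t\beta$ over $\tk[t]$ is generated by $\sum v_it^i$. So $m$ is an invariant, $Z$ multiplies all $v_i$ by a common scalar, and $Z$ acts on $E^\perp/(E+\tk v_m)=M(\lambda)$. The resulting map $Z\to\tk^*\times\Aut M(\lambda)$ is split surjective. An element of its kernel has the form
\[
w\mapsto w+\sum_{j=0}^mf_j(w)v_j\quad(w\in M(\lambda)),\qquad
u_i\mapsto u_i+w_i+\sum_{j=0}^mc_{ij}v_j,
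\]
with $w_i\in M(\lambda)$. Preserving the pairings of $u_i$ with $w$ means $f_i=\beta(w_i,\cdot)$ and $f_{i+1}=\beta(Tw_i,\cdot)$. Equivalently, $f_j=\beta(T^jy,\cdot)$ and $w_i=T^iy$ for some $y\in M(\lambda)$. Preserving the pairings of $u_i$ with $u_k$ then means $c_{ik}=c_{ki}$ and $c_{i,k+1}=c_{k,i+1}$, that is, $c_{ij}$ depends only on $i+j$. The kernel therefore has dimension $2|\lambda|+2m$, giving (i).

We have $\ker\beta_1=\tk v_0\oplus\ker T$, and the kernel just described sends $w\in\ker T$ to $w+\beta(y,w)v_0$. This gives (ii); for the line $\tk v_0$, the quotient is obtained by deleting $v_0$ and $u_0$. Finally $f_m$ vanishes on $\ker T^m$, which contains \eqref{char} if $\zeta_1\leq m$. This gives (iii).
\end{proof}

\subsection{}\label{nilp}
Every allowed form $q$ on $M$ with $q(E)=0$ gives a nilpotent element. Indeed, a flag satisfying \eqref{flag} can be built one line at a time. In case (K), take $\tk v_0$ as long as $m\geq1$. After that, and in the other cases, take a line in $\ker T$ on which $q$ vanishes, which exists since $\dim\ker T\geq2$.

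\section{Gauss sums}\label{gauss}

\subsection{}\label{arf}
Let $M$ be any vector space with an alternating form $\omega$. The quadratic forms with polar form $\omega$ make up an affine space $Q$ of dimension $\dim M$, and any two of them differ by the square of a linear form. For a subspace $U$, let $U^0$ be the radical of $\omega|_U$ and put
\[
Q_U=\{q\in Q\mid q(U^0)=0\}.
\]
This is an affine subspace of codimension $\dim U^0$. Each $q\in Q_U$ induces a nondegenerate form on $U/U^0$. Given a symplectic basis $e_i,f_i$ of $U/U^0$, put $\Arf_U(q)=\sum q(e_i)q(f_i)$. Let $\cL_U$ be the rank one local system on $Q_U$ attached to the double covering $z^2+z=\Arf_U(q)$.

This covering is canonical. If $U\neq U^0$, its fibre is the set of the two families of maximal singular subspaces of $U/U^0$, and an isometry $g$ interchanges them exactly when its Dickson invariant $\rank(g-1)$ is odd (see \cite[Chapter 11]{Ta}). If $U=U^0$, then $\cL_U$ is the trivial local system.

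\subsection{}\label{key}
For subspaces $U$ and $R$, put $\dist(U,R)=\dim U+\dim R-2\dim(U\cap R)$.

\begin{prop}
Assume that $M,\omega,U,R$ are defined over $\tF_2$. Then $Q_U\cap Q_R\neq\emptyset$. If $\cL_U$ and $\cL_R$ are isomorphic on a dense open subset of $Q_U\cap Q_R$, then
\[
\dist(U,R)=2\codim_Q(Q_U\cap Q_R)-\dim U^0-\dim R^0.
\]
\end{prop}
\begin{proof}
For $q\in Q(\tF_2)$ put $g_U(q)=\sum_{v\in U(\tF_2)}(-1)^{q(v)}$. The function $q$ is additive on $U^0$, so $g_U(q)=0$ unless $q\in Q_U$. For $q\in Q_U$, the sum factors over the planes of a symplectic basis, and
\[
g_U(q)=(-1)^{\Arf_U(q)}\,2^{(\dim U+\dim U^0)/2}.
\]
As functions on $M(\tF_2)$, the members of $Q(\tF_2)$ form a coset of the space of linear forms. Hence $\sum_q(-1)^{q(v)+q(w)}$ equals $2^{\dim M}$ if $v=w$, and $0$ otherwise. Thus
\begin{equation}\label{orth}
\sum_{q\in Q(\tF_2)}g_U(q)g_R(q)=2^{\dim M+\dim(U\cap R)}.
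\end{equation}
In particular $Q_U\cap Q_R$ is a nonempty affine space over $\tF_2$. Choose coordinates on it, let $\kappa$ be its codimension, and put $h=\Arf_U+\Arf_R$.

Under the hypothesis, the covering $z^2+z=h$ splits over a dense open set, hence over the whole affine space. So $h-h(0)=f^2+f$ for a unique polynomial $f$ with $f(0)=0$. By uniqueness $f$ has coefficients in $\tF_2$, and so $h$ is constant on $\tF_2$-points. The left side of \eqref{orth} therefore has $2^{\dim M-\kappa}$ nonzero terms, all equal and of absolute value $2^{(\dim U+\dim U^0+\dim R+\dim R^0)/2}$. Now compare exponents.
\end{proof}

\section{Springer correspondence}

\subsection{}\label{pairs}
Let $\pi=(\mu,\nu)$ have size $n$. In case (K) put $m=\mu_1$, $\eta=\nu$ and $\zeta=(\mu_2,\mu_3,\dots)$. In the other cases put $\eta=\mu$ and $\zeta=\nu$. Let $\lambda=\eta+\zeta$, take $M$ as in \ref{normal}, and define
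\[
U=U_\pi=E\oplus\bigoplus_iT^{\eta_i}M_i.
\]
By Lemma \ref{normal} (iii), $Z$ acts on $Q_U$, and $\cL_U$ is $Z$-equivariant. We have $E\subset U^0$, and $v_m\notin U$ in case (K). So by \ref{nilp} a general $q\in Q_U$ defines a nilpotent element. There are finitely many nilpotent orbits, hence $Z$ has a dense open orbit $O_\pi$ in $Q_U$. Let $x_\pi$ be the element given by a point of $O_\pi$. Then
\begin{equation}\label{dimz}
\dim Z_G(x_\pi)=\dim Z-\dim M+\dim U^0.
\end{equation}
The local system $\cL_U|_{O_\pi}$ corresponds to the character
\[
\phi_\pi(g)=(-1)^{\rank(g-1\,\mid\,U/U^0)}
\]
of $A(x_\pi)$.

\begin{prop}
The map $\pi\mapsto(x_\pi,\phi_\pi)$ is a bijection onto $\mathfrak A$.
\end{prop}
\begin{proof}
Suppose that $\pi$ and $\tilde\pi$ give the same pair. By Lemma \ref{normal} (i) they give the same $(M,\tau)$, and then $O_\pi=O_{\tilde\pi}$. Hence $U=U_\pi$ and $R=U_{\tilde\pi}$ satisfy $Q_U=Q_R$, and $\cL_U\cong\cL_R$ on $O_\pi$. Proposition \ref{key} gives $\dist(U,R)=0$, so $\pi=\tilde\pi$. By \ref{springer} and \ref{disconn}, the two sets have the same cardinality.
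\end{proof}

\subsection{}\label{onebox}
The next proposition is the main step.

\begin{prop}
Let $n\geq2$, let $\pi$ have size $n$, and let $\pi'$ have size $n-1$. If $\rho_{x_{\pi'},\phi_{\pi'}}$ occurs in the restriction of $\rho_{x_\pi,\phi_\pi}$, then $\pi'\in D(\pi)$.
\end{prop}
\begin{proof}
We use primes for the objects attached to $\pi'$. Let $Y$ and $d$ be as in \ref{res}. By Proposition \ref{res}, $Y$ is nonempty of dimension $d$. By Lemma \ref{normal} (ii), the lines $\Sigma$ with $\tau_\Sigma\cong\tau'$ form a single $Z$-orbit $\bP$, and $Y\subset\bP$. For $\Sigma\in\bP$, let $R_\Sigma\subset\Sigma^\perp$ be the preimage of $U'\subset\Sigma^\perp/\Sigma$; this is well defined because $U'$ is $Z'$-stable. Consider the $Z$-variety
\[
I=\{(q,\Sigma)\in O_\pi\times\bP\mid q(\Sigma)=0\text{ and }q\text{ induces a point of }O_{\pi'}\text{ on }\Sigma^\perp/\Sigma\}.
\]
The quadratic spaces $R_\Sigma/R_\Sigma^0$ define, as in \ref{arf}, an equivariant local system $\cL'$ on $I$.

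The fibres of the first projection $p:I\to O_\pi$ are conjugate to $Y$, and $\cL'$ restricts to $\cL_{\phi_{\pi'}}$ on $Y$. For the second projection, let $\Sigma\in\bP$ be the representative listed in Lemma \ref{normal} (ii), and put $R=R_\Sigma$. Then $U$ and $R$ are spanned by basis vectors, so they are defined over $\tF_2$. The radical $R^0$ is the preimage of $(U')^0$. Hence the fibre over $\Sigma$ is a nonempty open subset $\Omega$ of $Q_U\cap Q_R$, and $\cL'$ restricts to $\cL_R$ on it.

By Proposition \ref{res}, the equivariant local system $R^{2d}p_!\cL'$ has $\cL_U$ as a direct summand. Since $\cL_U^{\otimes2}$ is trivial, it follows that $H_c^{2\dim I}(I,p^*\cL_U\otimes\cL')\neq0$. The second projection now gives $H_c^{2\dim\Omega}(\Omega,\cL_U\otimes\cL_R)\neq0$. By Poincar\'e duality, $\cL_U\cong\cL_R$ on $\Omega$. So Proposition \ref{key} applies.

Computing $\dim I$ from the two projections gives
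\[
\codim_Q(Q_U\cap Q_R)=\dim\bP+\dim U^0-d.
\]
By \eqref{dimz} and the equality $\dim R^0=\dim(U')^0+1$,
\[
2d=\dim Z-\dim Z'+\dim U^0-\dim R^0-2.
\]
Substituting these in Proposition \ref{key}, we obtain
\[
\dist(U,R)=2\dim\bP+2-(\dim Z-\dim Z').
\]
By Lemma \ref{normal}, the right side is $1$ if $\Sigma=\Sigma_j$, and $0$ if $\Sigma=\tk v_0$.

If $\Sigma=\tk v_0$, then $U=R$ gives $\eta=\eta'$. Since $\lambda=\lambda'$ and $m'=m-1$, the pair $\pi'$ is obtained by lowering $\mu_1$. If $\Sigma=\Sigma_j$, then $R$ is the sum of $E$, the spaces $T^{\eta_i'}M_i$ for $i\neq j$, and the $\tk[T]$-module generated by $T^{\eta_j'}a_j$ and $T^{\eta_j'+1}b_j$. Therefore
\[
1=\dist(U,R)=2\sum_{i\neq j}|\eta_i-\eta_i'|+|\eta_j-\eta_j'|+|\eta_j-\eta_j'-1|.
\]
So $\eta_i=\eta_i'$ for $i\neq j$, and $\eta_j-\eta_j'\in\{0,1\}$. As $\lambda'$ is obtained by lowering $\lambda_j$, and $m$ is unchanged in case (K), the pair $\pi'$ is obtained by lowering either $\eta_j$ or $\zeta_j$.
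\end{proof}

\subsection{}\label{main}
We can now determine the correspondence.

\begin{thm}
In all five cases, $\rho_{x_\pi,\phi_\pi}$ is the representation of $\bW_n$ labelled by $\pi$.
\end{thm}
\begin{proof}
Let $\sigma(\pi)$ be the label of $\rho_{x_\pi,\phi_\pi}$. By Proposition \ref{pairs}, $\sigma$ is a permutation. For $\pi=((n),\emptyset)$ we have $U=U^0=E$, so $\phi_\pi=1$, and \eqref{dimz} gives $d_{x_\pi}=0$. By Lemma \ref{norm}, $\sigma$ fixes this pair. This settles $n=1$.

Let $n\geq2$. By induction and Proposition \ref{onebox}, $D(\sigma(\pi))\subset D(\pi)$ for all $\pi$. Summing cardinalities over $\pi$ shows that all these inclusions are equalities. For $n\geq3$ we conclude by \ref{boxes}. For $n=2$ it remains to see that $\sigma$ does not send $\pi=(\emptyset,(2))$ to the sign representation. This follows from Lemma \ref{norm}, since $\lambda=(2)$ and hence $x_\pi\neq0$.
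\end{proof}

\section{Some combinatorics}\label{comb}

\subsection{}\label{index}
Keep the notation of \ref{pairs}. Call an index $i$ \emph{inverted} if $\zeta_i>\eta_i+r$, and put $\chi_i=\max(\eta_i,\zeta_i-r)$. Both $\chi$ and $\lambda-\chi$ are partitions. Let $\pi^\circ$ be the pair with $(\eta,\zeta)$ replaced by $(\chi,\lambda-\chi)$, and with the same $m$ in case (K). From the definition of $\omega$,
\begin{equation}\label{rad}
U^0=E\oplus\bigoplus_iT^{\chi_i}M_i.
\end{equation}
For a quadratic form $q$ on $M(\lambda)$, define the index function
\[
\chi_q(s)=\min\{k\geq0\mid q(T^k\ker T^s)=0\}.
\]

\begin{lem}
For general $q\in Q_U$ we have $\chi_q(\lambda_i)=\chi_i$ for all $i$.
\end{lem}
\begin{proof}
By \eqref{char} applied to $\chi$, we have $T^{\chi_i}\ker T^{\lambda_i}\subset U^0$. If $k<\chi_i$, then $T^ka_i\notin U^0$. A general $q\in Q_U$ is nonzero on this vector, since we may add to $q$ the square of any linear form vanishing on $U^0$.
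\end{proof}

\subsection{}\label{symbols}
We recall the symbols used in \cite{X3}. Fix $N\geq n$. The symbol of $\pi$ consists of two decreasing sequences $A$ and $B$. In cases (1) and (2) they are
\[
A_i=\mu_i+(N+1-i)s,\qquad B_i=\nu_i+n+1+(N-i)s,\qquad s=n+1+r.
\]
In case ($\infty$) we use the same formulas with $s=2n+2$. In cases (0) and (K) we put $s=n+1$ and $B_i=\nu_i+(N-i)s$, with $A_i=\mu_i+(N-i)s$ in case (0) and $A_i=\mu_i+(N+1-i)s$ in case (K). The sequence $B$ has $N$ terms, and $A$ has $N$ terms in case (0) and $N+1$ otherwise. Two symbols are \emph{similar} if they have the same entries with multiplicities. A symbol is \emph{distinguished} if $A_1\geq B_1\geq A_2\geq B_2\geq\cdots$.

In case ($\infty$) all symbols are distinguished. In the other cases, assign to the index $i$ the entries $A_i,B_i$, or $B_i,A_{i+1}$ in case (K). The first minus the second is $\eta_i-\zeta_i+r$. They are interchanged by the \emph{switch}
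\[
(\eta_i,\zeta_i)\longmapsto(\zeta_i-r,\eta_i+r).
\]
Since all parts are at most $n$, both entries of index $i$ exceed all entries of larger index, and in case (K) the entry $A_1$ is the largest. So two symbols are similar exactly when they differ by switches, and a symbol is distinguished exactly when no index is inverted. Thus $\pi^\circ$ gives the unique distinguished symbol similar to that of $\pi$, and $\pi$ is recovered from $\pi^\circ$ by switching at the indices that are inverted for $\pi$.

The non-repeated entries of a symbol $\Lambda$ fall into \emph{intervals}, the maximal runs in which consecutive entries differ by less than $s$. Such consecutive entries cannot lie in the same sequence, so an interval can only change sides as a whole. A symbol similar to $\Lambda$ is written $\Lambda_F$, where $F$ is the set of intervals that have changed sides.

\section{Springer correspondence for symplectic Lie algebras}\label{sp}

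\subsection{}\label{spthm}
Let $x\in\Lsp(2n)$ be nilpotent, with Jordan blocks $p_1\geq p_2\geq\cdots$, extended by zeros. Its orbit is labelled by the $p_i$ and the numbers
\[
l_i=\min\{k\geq0\mid\beta(x^{k+1}v,x^kv)=0\text{ for all }v\in\ker x^{p_i}\};
\]
see \cite{He}. The indices split into singletons $\{i\}$ with $l_i=p_i/2$, and pairs $\{i,i+1\}$ with $p_i=p_{i+1}$ and $l_i=l_{i+1}<p_i/2$. Put $c_i=l_i$ if $i$ is the first member of its group, and $c_i=p_i-l_i$ if it is the last. The symbol attached to $x$ in \cite[Section 8]{X3} is that of
\[
\pi(x)=((c_1,c_3,\dots),(c_2,c_4,\dots)).
\]

\begin{thm}
The group $A(x)$ is trivial and $\rho_{x,1}$ is labelled by $\pi(x)$.
\end{thm}
\begin{proof}
Since $\omega=0$, all $\phi_\pi$ are trivial, so $A(x)=1$ by Proposition \ref{pairs}. By Theorem \ref{main} it remains to show that $\pi(x)=\pi$ for $x=x_\pi$.

We use an elementary fact \cite[Section 2]{AH}. Let $y$ be a nilpotent operator on $M$ with Jordan blocks $p_1\geq p_2\geq\cdots$, let $u\in M$, and let $l_i$ be the least $k$ with $y^ku\in y^{p_i}M$. Then $\tk[y]u$ has dimension $l_1$, and $M/\tk[y]u$ has Jordan blocks $p_i-l_i+l_{i+1}$.

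Write $q=\beta(u,\cdot)^2$. For $y=x$ and for $y=T$ we have $q(y^kv)=\beta(y^ku,v)^2$ and $(\ker y^s)^\perp=y^sM$. So $q$ vanishes on $y^k\ker y^s$ exactly when $y^ku\in y^sM$. For $y=x$, the numbers $l_i$ are therefore those above. The fact then gives dimension $c_1$ and Jordan blocks $c_1+c_2,c_2+c_3,\dots$. For $y=T$, the Jordan blocks are $\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots$, and by Lemma \ref{index} the $l_i$ are $\mu_1,\mu_1,\mu_2,\mu_2,\dots$. The fact then gives dimension $\mu_1$ and Jordan blocks $\mu_1+\nu_1,\nu_1+\mu_2,\mu_2+\nu_2,\dots$.

The operator $x-T=\beta(u,\cdot)u$ kills $\tk[T]u$ and has image in it. So $\tk[x]u=\tk[T]u$, and $x$ and $T$ agree on the quotient. Hence $(c_1,c_2,\dots)=(\mu_1,\nu_1,\mu_2,\nu_2,\dots)$.
\end{proof}

\section{Springer correspondence for orthogonal Lie algebras and for the duals}\label{others}

\subsection{}\label{labels}
We recall the normal forms of \cite{He,X1,X2}, and the pair $\pi(x)$ whose symbol is attached to $x$ in \cite[Sections 9, 10]{X3}. Let $W_l(p)$ be $M((p))$ with the quadratic form given by $q(T^ka)=\delta_{k,l-1}$ and $q(T^kb)=0$.

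In cases (0) and (1), an orbit is determined by $\lambda$ and the numbers $l_i=\chi_q(\lambda_i)$, and it has the normal form $\bigoplus_iW_{l_i}(\lambda_i)$. The pair $\pi(x)$ has $\eta=l$ and $\zeta=\lambda-l$.

In case (K), the normal form is the sum of $V_{2m+1}$ and a normal form of case (0) satisfying $\lambda_1-l_1\leq m$. Here $q(v_m)=1$, and $q$ vanishes on the other basis vectors of $V_{2m+1}$. The pair $\pi(x)$ has $\mu_1=m$, $\eta=l$ and $\zeta=\lambda-l$.

In case (2), the normal form of $(V,x,\alpha)$ is
\[
\bigoplus_{i\leq t}W_{l_i}(\lambda_i)\ \oplus\ D\ \oplus\bigoplus_{i>t+1}W_{\lambda_i}(\lambda_i),\qquad\lambda_t>\lambda_{t+1}\geq\lambda_{t+2}\geq\cdots.
\]
The summands $W$ are those of case (0). The summand $D$ has Jordan blocks of sizes $\lambda_{t+1}+1$ and $\lambda_{t+1}$, with $e$ at the bottom of the longer one. For $i\leq t$, the number $l_i$ is the least $k$ with $\alpha(x^k\ker x^{\lambda_i})=0$. The pair $\pi(x)$ has $\mu_i=l_i-1$ for $i\leq t$, $\mu_i=\lambda_i$ for $i>t$, and $\nu=\lambda-\mu$.

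The automorphism group of each summand has at most two components \cite{X1,X2}. Let $\epsilon_i\in A(x)$ be the image of a generator of the component group of the $i$-th summand, not counting $V_{2m+1}$.

\subsection{}\label{final}
The remaining cases of Xue's theorem can now be stated together.

\begin{thm}
Let $\Lm$ be $\Lo(2n)$, $\Lo(2n+1)$ or the dual of a classical Lie algebra. The label of $\rho_{x,\phi}$ is obtained from $\pi(x)$ by switching at the indices $i$ with $\phi(\epsilon_i)=-1$.
\end{thm}
\begin{proof}
Write $(x,\phi)=(x_\pi,\phi_\pi)$. By Theorem \ref{main} and \ref{symbols}, we must show that $\pi(x)=\pi^\circ$, and that $\phi_\pi(\epsilon_i)=-1$ exactly when $i$ is inverted.

In cases (0) and (1), the first claim is Lemma \ref{index}. In case (K) we use in addition that $\lambda_1-\chi_1\leq\zeta_1\leq m$. The basis of $V_{2m+1}$ can be normalized without changing $M(\lambda)$, by applying \cite[Lemma 3.6]{X2} to that summand.

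In case (2), the operator $T$ on $V/\tk e$ has type $\lambda$, and $e\in x^sV$ exactly when $s\leq\lambda_{t+1}$. For $s>\lambda_{t+1}$, the space $\ker T^s$ is the image of $\ker x^s$, so $\chi_q(\lambda_i)=l_i-1$ for $i\leq t$. For $1\leq s\leq\lambda_{t+1}$, write $e=x^sv$. Then $T^sv=0$ and $q(T^{s-1}v)=1$, so $\chi_q(s)=s$. Thus the first partition of $\pi(x)$ has parts $\chi_q(\lambda_i)$, and Lemma \ref{index} applies again.

For the second claim, take the $M_i$ to be the summands of the normal form, or their images in $V/\tk e$ in case (2). This is allowed by \eqref{char}. By \eqref{rad},
\[
U/U^0=\bigoplus_iT^{\eta_i}M_i/T^{\chi_i}M_i,
\]
and an automorphism of the $i$-th summand acts only on the $i$-th term. If $i$ is not inverted, this term is zero, so $\phi_\pi(\epsilon_i)=1$.

Let $i$ be inverted, so that $\chi_i>\eta_i$ and $\lambda_i=\chi_i+\eta_i+r$. In case (2) this forces $i\leq t$. In every case $q(T^ka_i)=\delta_{k,\chi_i-1}$ and $q(T^kb_i)=0$. Consider the $\tk[T]$-linear map
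\[
g:\quad a_i\mapsto a_i,\qquad b_i\mapsto b_i+T^{\chi_i-\eta_i-1}a_i
\]
(compare \cite[Section 5]{X1}). It preserves $\beta$. It also preserves $q$, because in $q(gT^kb_i)$ the cross term and the term coming from $a_i$ both equal $\delta_{k,\eta_i}$. In case (2), the same computation with $(\chi_i,\eta_i,r)$ replaced by $(\chi_i+1,\eta_i+1,0)$ shows that $g$ preserves $\alpha$ on the summand. On $T^{\eta_i}M_i/T^{\chi_i}M_i$, the map $g-1$ sends $T^{\eta_i}b_i$ to $T^{\chi_i-1}a_i$ and kills the other basis vectors. So it has rank one. Hence $g$ represents $\epsilon_i$, and $\phi_\pi(\epsilon_i)=-1$.
\end{proof}

\subsection{}
Let $\Lambda$ be the symbol of $\pi(x)$. The proof shows that $x\mapsto\Lambda$ is a bijection from orbits to distinguished symbols, and that the characters of $A(x)$ correspond to the symbols similar to $\Lambda$. The character $\phi$ goes to $\Lambda_F$, where $F$ consists of the intervals containing an entry whose index $i$ satisfies $\phi(\epsilon_i)=-1$. This is the formula $(x,\phi)\mapsto\rho(x)_{\rho(\phi)}$ of \cite[Theorems 9.2, 10.2, 10.4]{X3}, and Theorem \ref{spthm} is \cite[Theorem 8.2]{X3}.

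For $SO(2n)$, note that $A(x)$ is abelian by Proposition \ref{pairs}. So any character of the component group in $SO(2n)$ extends to a character $\phi$ of $A(x)$. By \ref{disconn}, its Springer representation is a constituent of $\rho_{x,\phi}|_{\bW_n'}$. Its label is therefore the pair given by Theorem \ref{final}, with the order of the two partitions forgotten. This is \cite[Theorem 9.4]{X3}, which describes the correspondence up to the action of $O(2n)/SO(2n)$.

\begin{rmk}
We have not used the relations among the $\epsilon_i$; they can be read off from Theorem \ref{final}. In case (K), the interval rule makes a generator $\epsilon_1$ trivial when $l_1>m$, but not when $l_1=m$. For example, $\pi=((1^2),\emptyset)$ has $l_1=m=1$ and $\phi_\pi(\epsilon_1)=-1$. The inequality in relation (r3) of \cite[6.1]{X3} should accordingly be read as strict, in agreement with the symbols used there.
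\end{rmk}

\end{document}
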